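\documentclass[11pt]{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem*{assumption}{Assumption}

\newcommand{\bbeta}{\boldsymbol{\beta}}
\newcommand{\btheta}{\boldsymbol{\theta}}
\newcommand{\bzeta}{\boldsymbol{\zeta}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\mE}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cu}{\mathcal{U}}
\newcommand{\cl}{\mathcal{L}}
\newcommand{\cb}{\mathcal{B}}
\newcommand{\M}{\mathfrak{M}}

\begin{document}

\title{\bf A short proof of the risk bound for model selection in generalized linear models}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the nonasymptotic upper bound of Abramovich and
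Grinshtein for the Kullback-Leibler risk of penalized maximum likelihood model selection in
generalized linear models (GLM). The proof writes the exponential of the maximum of a
quadratic function over an affine subspace as a Gaussian integral. This controls the bias and
the variance of a model in a single calculation, and no concentration inequality is needed.
The bound is obtained under the original assumptions, for a wider class of penalties and with
a smaller remainder. We also discuss sparse models and structural constraints.
\end{abstract}

\section{Introduction} \label{sec:intr}
When a regression has many candidate predictors, a natural way to choose among them is to
maximize the likelihood minus a penalty on the number of predictors used. For Gaussian
regression, the nonasymptotic theory of such criteria is due largely to Birg\'e \& Massart
(2001, 2007). They showed that if the penalty accounts for both the dimension and the number
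of competing models, the resulting risk is within a constant factor of the best trade-off
between approximation error and penalty. See Giraud (2021, Chapter 2) for a streamlined
exposition and Massart \& Rivoirard (2025) for Rademacher errors. These proofs combine
concentration inequalities with a union bound and an integration of the tail.

Abramovich \& Grinshtein (2016) carried the theory over to generalized linear models (GLM).
Their main result is a general upper bound for the Kullback-Leibler risk, from which all
their other upper bounds follow. It was later applied to classification in Abramovich \&
Grinshtein (2019). Related results include those of Rigollet (2012) on aggregation in GLM and
of Kwemou {\em et al.} (2015), who proved a bound of the same form for logistic regression
with unspecified constants.

We know of no proof of this theorem other than the original one. That proof projects the true
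distribution on every model in the Kullback-Leibler sense and splits the stochastic error into
a quadratic and a linear term. It handles the two terms by results of Rigollet (2012) and Hsu
{\em et al.} (2012), and their dependence by the Cauchy-Schwarz inequality. A lemma of Birg\'e
\& Massart (2007) then gives a tail bound, which is tuned, summed over the models and
integrated.

We show that the error need not be split. Seen from the true parameter, a model is an
{\em affine} subspace, and its error is at most the maximum of one quadratic function over
that subspace. The exponential of this maximum is a Gaussian integral, whose expectation is
bounded by changing the order of integration. The resulting bound does not involve the
position of the subspace, so the bias needs no treatment. The inequality $1+x \leq e^x$ then
completes the proof, with no tail probabilities and no appeal to external results.

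The ingredients have well-known sources. The comparison of penalized likelihoods in the first
step is standard and also opens the original proof. Linearizing a square by a Gaussian
integral is the method of mixtures (de la Pe\~na {\em et al.}, 2004; Abbasi-Yadkori
{\em et al.}, 2011). The closest use of it is by Hsu {\em et al.} (2012), whose argument gives
our Lemma~\ref{lem:affine} for subspaces through the origin. Maxima of linear processes with a
quadratic offset were studied by Liang {\em et al.} (2015); see also Pathak \& Zhivotovskiy
(2026) for their exponential moments in the Gaussian case. Summing exponential moments over
weighted models is the approach of Barron \& Cover (1991) and Zhang (2006). What we add is the
use of the integral over the shifted model, and a way of summing over the models that
preserves the constants.

Section~\ref{sec:ms} describes the setup and the estimator. Section~\ref{sec:main} states the
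risk bound in its original and in a sharper form and applies it to sparse models.
Section~\ref{sec:extensions} treats structural constraints. The proofs are in the Appendix.
We do not revisit the minimax lower bounds of Abramovich \& Grinshtein (2016).

\section{Model selection procedure for GLM} \label{sec:ms}
\subsection{Notation and preliminaries} \label{subsec:setup}
Let $Y_1,\ldots,Y_n$ be independent, and let $Y_i$ have the density $f_{\theta_i}$ from a
natural exponential family
\begin{equation} \label{eq:model}
f_t(y)=\exp\left\{\frac{yt-b(t)}{a}+c(y,a)\right\},\qquad t\in\R,
\end{equation}
where $a>0$ is known and $b$ is twice differentiable. Write
$\bY=(Y_1,\ldots,Y_n)$ and $\btheta=(\theta_1,\ldots,\theta_n)$. Then $\mE\bY=b'(\btheta)$,
with $b'$ applied coordinatewise. We work under the assumption of Abramovich \& Grinshtein
(2016):

\begin{assumption}[\bf A]
All $\theta_i$ lie in a closed, possibly unbounded, interval $\Theta\subseteq\R$. For some
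constants $0<\cl\leq\cu<\infty$, we have $b''\leq\cu$ on $\R$ and $b''\geq\cl$ on $\Theta$.
\end{assumption}

For $\bzeta\in\R^n$, the log-likelihood (up to an additive term free of $\bzeta$) and the
Kullback-Leibler divergence are
$$
\ell(\bzeta)=\frac1a\sum_{i=1}^n\{Y_i\zeta_i-b(\zeta_i)\},\qquad
KL(\btheta,\bzeta)=\frac1a\sum_{i=1}^n
\{b(\zeta_i)-b(\theta_i)-b'(\theta_i)(\zeta_i-\theta_i)\}.
$$
Hence,
\begin{equation} \label{eq:identity}
\ell(\bzeta)-\ell(\btheta)=\frac1a(\bY-b'(\btheta))^t(\bzeta-\btheta)-KL(\btheta,\bzeta),
\end{equation}
and the first term on the right has mean zero.

\subsection{Penalized maximum likelihood model selection} \label{subsec:penlik}
Let $X$ be a deterministic $n\times p$ design matrix of rank $r\geq1$, any $r$ columns of
which are linearly independent. A model is a set $M\subseteq\{1,\ldots,p\}$ with $|M|\leq r$.
Its columns span a subspace $V_M\subseteq\R^n$ of dimension $|M|$. Put
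$$
\cb_M=\{\bbeta\in\R^p:\ \beta_j=0\ \text{for}\ j\notin M,\ \ X\bbeta\in\Theta^n\},
$$
so that $X\cb_M=V_M\cap\Theta^n$. Let $\M$ be the set of models with nonempty $\cb_M$. All
models of size $r$ have the same $V_M$ and give the same fit, so we keep only one of them in
$\M$. The empty model may be either left out or included with any penalty $Pen(0)\geq0$; the
results hold under both conventions.

The log-likelihood is strongly concave on the closed convex set $V_M\cap\Theta^n$, so it has a
unique maximizer $X\widehat{\bbeta}_M$ there, with $\widehat{\bbeta}_M\in\cb_M$. For a
complexity penalty $Pen(\cdot)$, select
\begin{equation} \label{eq:penlik}
\widehat M=\arg\max_{M\in\M}\left\{\ell(X\widehat{\bbeta}_M)-Pen(|M|)\right\},
\end{equation}
breaking ties in a fixed order, and estimate $\btheta$ by
$\widehat{\btheta}=X\widehat{\bbeta}_{\widehat M}$.

\section{Main results} \label{sec:main}
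\subsection{General upper bound for the Kullback-Leibler risk} \label{subsec:generalupper}
The following is the main theorem of Abramovich \& Grinshtein (2016). The true $\btheta$ is
not required to be of the form $X\bbeta$.

\begin{theorem} \label{th:AG}
Consider the GLM (\ref{eq:model}) under Assumption (A). Suppose that the weights
$L_1,\ldots,L_r>0$ satisfy
\begin{equation} \label{eq:weights}
\sum_{k=1}^{r-1}\binom pk e^{-kL_k}+e^{-rL_r}\leq S
\end{equation}
and that, for some $A>1$,
\begin{equation} \label{eq:penAG}
Pen(k)\geq2\,\frac{\cu}{\cl}\,k\left(A+2\sqrt{2L_k}+4L_k\right),\qquad k=1,\ldots,r.
\end{equation}
Then the estimator selected by (\ref{eq:penlik}) satisfies
$$
\mE KL(\btheta,\widehat{\btheta})\leq\frac43\inf_{M\in\M}
\left\{\inf_{\bbeta\in\cb_M}KL(\btheta,X\bbeta)+Pen(|M|)\right\}
+\frac{16}{3}\,\frac{\cu}{\cl}\,\frac{2A-1}{A-1}\,S.
$$
\end{theorem}

With no additional work, our argument proves a sharper statement.

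\begin{theorem} \label{th:sharp}
Consider the GLM (\ref{eq:model}) under Assumption (A), and let $L_1,\ldots,L_r>0$ satisfy
(\ref{eq:weights}). Suppose that, for some $A>1$ and $0<\gamma<1$,
\begin{equation} \label{eq:penalty}
Pen(k)\geq\frac{1}{2\gamma}\,\frac{\cu}{\cl}\,k\left(A+2\sqrt{L_k}+2L_k\right),
\qquad k=1,\ldots,r.
\end{equation}
Then
\begin{equation} \label{eq:upper}
(1-\gamma)\,\mE KL(\btheta,\widehat{\btheta})\leq\inf_{M\in\M}
\left\{\inf_{\bbeta\in\cb_M}KL(\btheta,X\bbeta)+Pen(|M|)\right\}
+\frac1\gamma\,\frac{\cu}{\cl}\,\frac{A}{A-1}\,S.
\end{equation}
\end{theorem}

Theorem~\ref{th:AG} follows by taking $\gamma=1/4$, since (\ref{eq:penAG}) then implies
(\ref{eq:penalty}), and $A\leq2A-1$.

\medskip
\noindent{\bf Remark 1.}
For Gaussian regression $\cu=\cl$. Letting $A$ and $\gamma$ approach one, the bound in
(\ref{eq:penalty}) approaches $\frac k2(1+2\sqrt{L_k}+2L_k)$. This is the expression familiar
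from the $\chi^2$ inequality of Laurent \& Massart (2000) and the minimal penalties of Birg\'e
\& Massart (2007).

\medskip
\noindent{\bf Remark 2.}
In Gaussian regression the bias is often handled by enlarging each model to the linear span of
$V_M$ and the true mean (see Giraud, 2021, Chapter 2). This adds a dimension, which has to be
tracked through the subsequent tail bounds. The affine subspace $V_M-\btheta$ used here has
dimension exactly $|M|$.

\subsection{Risk bounds for sparse models} \label{subsec:sparse}
For $1\leq p_0\leq r$, let $\cb(p_0)$ be the set of vectors $\bbeta$ with at most $p_0$
nonzero entries such that $X\bbeta\in\Theta^n$. Consider the nonlinear penalty
\begin{equation} \label{eq:varpen}
Pen(k)=C\,\frac{\cu}{\cl}\,k\ln\frac{pe}{k},\quad k=1,\ldots,r-1,\qquad
Pen(r)=C\,\frac{\cu}{\cl}\,r.
\end{equation}
Abramovich \& Grinshtein (2016) obtained the following bound for $C>16$ and suggested that a
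smaller $C$ might suffice.

\begin{corollary} \label{cor:sparse}
Let Assumption (A) hold, and use the penalty (\ref{eq:varpen}) with $C>5/2$. There is a
constant $C_1$, depending only on $C$, such that for all $1\leq p_0\leq r$ and all
$\btheta=X\bbeta$ with $\bbeta\in\cb(p_0)$,
$$
\mE KL(\btheta,\widehat{\btheta})\leq
C_1\,\frac{\cu}{\cl}\,\min\left(p_0\ln\frac{pe}{p_0},\,r\right).
$$
\end{corollary}

For example, in logistic regression with success probabilities restricted to
$[\delta,1-\delta]$, we have $\cu=1/4$ and $\cl=\delta(1-\delta)$. The coefficient of
$k\ln(pe/k)$ in the penalty may then be any number above $5/(8\delta(1-\delta))$, compared
with $4/(\delta(1-\delta))$ in the original paper.

\section{Possible extensions} \label{sec:extensions}
Suppose that only some models are admissible, as under the order, hierarchy or group
constraints considered in Section 4.1 of Abramovich \& Grinshtein (2016). Let $m(k)$ be the
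number of distinct subspaces $V_M$ among the admissible models of size $k$. Theorems
\ref{th:AG} and \ref{th:sharp} remain true, with the same proof, if $\M$ is the set of
admissible models and (\ref{eq:weights}) is replaced by
$$
\sum_{k=1}^r m(k)e^{-kL_k}\leq S.
$$
Indeed, the variable $W_M$ in the proof depends on $M$ only through $V_M$, and
(\ref{eq:weights}) is used only to sum over these subspaces.

The risk calculation also makes no use of the convexity of $\cb_M$. Each $\cb_M$ may therefore
be replaced by any nonempty subset on which a measurable maximum likelihood estimator exists.

\section*{Appendix}
Define the standardized noise
$$
\bZ=\frac{\bY-b'(\btheta)}{\sqrt{a\,\cu}}.
$$
The first lemma records two standard consequences of Assumption (A) (cf. Rigollet, 2012).

\begin{lemma} \label{lem:basic}
Under Assumption (A):
\begin{enumerate}
\item[(i)] $KL(\btheta,\bzeta)\geq\frac{\cl}{2a}\|\bzeta-\btheta\|^2$ for all
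$\bzeta\in\Theta^n$;
\item[(ii)] $\mE e^{\bZ^t\bw}\leq e^{\|\bw\|^2/2}$ for all $\bw\in\R^n$.
\end{enumerate}
\end{lemma}
\begin{proof}
By Taylor's formula, $KL(\btheta,\bzeta)=\frac1{2a}\sum_i b''(t_i)(\zeta_i-\theta_i)^2$ for
some $t_i$ between $\theta_i$ and $\zeta_i$. This gives (i), as $\Theta$ is an interval. For
(ii), take $\bzeta=\btheta+\sqrt{a/\cu}\,\bw$. The likelihood ratio
$e^{\ell(\bzeta)-\ell(\btheta)}$ has mean one, so (\ref{eq:identity}) and $b''\leq\cu$ give
$\mE e^{\bZ^t\bw}=e^{KL(\btheta,\bzeta)}\leq e^{\|\bw\|^2/2}$.
\end{proof}

For an affine subspace $F\subseteq\R^n$, let
$$
T(F)=\max_{\bv\in F}\left\{\bZ^t\bv-\tfrac12\|\bv\|^2\right\}.
$$

\begin{lemma} \label{lem:affine}
If $F$ has dimension $k\geq1$ and $0<\lambda<1$, then
$\mE e^{\lambda T(F)}\leq(1-\lambda)^{-k/2}$.
\end{lemma}
\begin{proof}
Let $\bv^*$ be the point of $F$ nearest to $\bZ$. By Pythagoras' theorem,
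$\bZ^t\bv-\frac12\|\bv\|^2=T(F)-\frac12\|\bv-\bv^*\|^2$ for all $\bv\in F$. Integrating with
respect to the $k$-dimensional Lebesgue measure on $F$, we get
$$
e^{\lambda T(F)}=\left(\frac{\lambda}{2\pi}\right)^{k/2}
\int_F e^{\lambda\bZ^t\bv-\lambda\|\bv\|^2/2}\,d\bv.
$$
By Tonelli's theorem and Lemma~\ref{lem:basic}(ii),
$$
\mE e^{\lambda T(F)}\leq\left(\frac{\lambda}{2\pi}\right)^{k/2}
\int_F e^{-\lambda(1-\lambda)\|\bv\|^2/2}\,d\bv\leq(1-\lambda)^{-k/2}.
$$
The last inequality holds because $\|\bv\|\geq\|\bv-\bv_0\|$ on $F$, where $\bv_0$ is the
point of $F$ nearest to the origin.
\end{proof}

\subsection*{Proof of Theorem \ref{th:sharp}}
Put $\kappa=\cu/(\gamma\cl)$, $u_0=0$ and $u_k=A+2\sqrt{L_k}+2L_k$ for $k\geq1$, so that
$Pen(k)\geq\kappa ku_k/2$. For a model $M$ of size $k$, define
$$
F_M=\frac{\gamma\cl}{\sqrt{a\,\cu}}\,(V_M-\btheta),\qquad W_M=T(F_M)-\frac{ku_k}{2}.
$$

\medskip
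\noindent{\em Step 1.}
The vector $\widehat{\bv}=\frac{\gamma\cl}{\sqrt{a\,\cu}}(\widehat{\btheta}-\btheta)$ lies in
$F_{\widehat M}$. By (\ref{eq:identity}) and Lemma~\ref{lem:basic}(i),
\begin{align*}
\ell(\widehat{\btheta})-\ell(\btheta)+(1-\gamma)KL(\btheta,\widehat{\btheta})
&=\kappa\,\bZ^t\widehat{\bv}-\gamma KL(\btheta,\widehat{\btheta})\\
&\leq\kappa\left(\bZ^t\widehat{\bv}-\tfrac12\|\widehat{\bv}\|^2\right)
\leq\kappa W_{\widehat M}+Pen(|\widehat M|).
\end{align*}
Fix $M_0\in\M$ and $\bbeta\in\cb_{M_0}$. By (\ref{eq:penlik}),
$\ell(\widehat{\btheta})-Pen(|\widehat M|)\geq\ell(X\bbeta)-Pen(|M_0|)$, and therefore
\begin{equation} \label{eq:step1}
(1-\gamma)KL(\btheta,\widehat{\btheta})\leq
\ell(\btheta)-\ell(X\bbeta)+Pen(|M_0|)+\kappa W_{\widehat M}.
\end{equation}

\medskip
\noindent{\em Step 2.}
Let $|M|=k\geq1$ and take $\lambda_k=1-1/u_k\in(0,1)$. By the definition of $u_k$, we can
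write $u_k=1+s+s^2/2$ with $s\geq2\sqrt{L_k}$. Then $u_k\leq e^s$, and
Lemma~\ref{lem:affine} gives
\begin{equation} \label{eq:step2}
\mE e^{\lambda_kW_M}\leq u_k^{k/2}e^{-k(u_k-1)/2}\leq e^{-ks^2/4}\leq e^{-kL_k}.
\end{equation}
For the empty model take $\lambda_0=1$. Here $F_\emptyset$ is a single point, so
$\mE e^{W_\emptyset}\leq1$ by Lemma~\ref{lem:basic}(ii).

\medskip
\noindent{\em Step 3.}
For all real $x$ and $0<\lambda\leq1$, we have
$x\leq(e^{\lambda x}-1)/\lambda\leq e^{\lambda x}/\lambda-1$. Consequently,
\begin{equation} \label{eq:step3}
W_{\widehat M}\leq-1+\sum_{M\in\M}\frac{e^{\lambda_{|M|}W_M}}{\lambda_{|M|}}.
\end{equation}
The term of the empty model, if present, has mean at most one and is offset by the $-1$. For
$k\geq1$ we have $1/\lambda_k\leq A/(A-1)$, since $u_k\geq A$. Thus, by (\ref{eq:step2}) and
(\ref{eq:weights}), the right-hand side of (\ref{eq:step3}) has mean at most $AS/(A-1)$.
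Substitute (\ref{eq:step3}) into (\ref{eq:step1}) and take expectations, using
$\mE\{\ell(\btheta)-\ell(X\bbeta)\}=KL(\btheta,X\bbeta)$:
$$
(1-\gamma)\,\mE KL(\btheta,\widehat{\btheta})\leq
KL(\btheta,X\bbeta)+Pen(|M_0|)+\kappa\,\frac{A}{A-1}\,S.
$$
The infimum over $M_0$ and $\bbeta$ gives (\ref{eq:upper}). \qed

\subsection*{Proof of Corollary \ref{cor:sparse}}
Let $\rho=\sqrt{2C/5}>1$. Take $A=\rho$, $\gamma=1/\rho$, $L_k=\rho\ln(pe/k)$ for $k<r$, and
$L_r=\rho$. Since $\binom pk\leq(pe/k)^k$, the $k$-th term in (\ref{eq:weights}) is at most
$e^{-(\rho-1)k}$, so (\ref{eq:weights}) holds with $S=1/(e^{\rho-1}-1)$. Since $L_k\geq A>1$,
we have $A+2\sqrt{L_k}+2L_k\leq5L_k$, so the penalty (\ref{eq:varpen}) satisfies
(\ref{eq:penalty}).

The true $\btheta$ lies in $X\cb_M$ both for some model of size $p_0$ and for the model of
size $r$. Hence the infimum in (\ref{eq:upper}) is at most
$C\frac{\cu}{\cl}\min(p_0\ln(pe/p_0),r)$. This minimum is at least one, so the remainder in
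(\ref{eq:upper}) can be absorbed into $C_1$. \qed

\end{document}
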